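\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Ff}{\mathbb{F}_p}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}

\makeatletter
\@namedef{subjclassname@2020}{2020 Mathematics Subject Classification}
\makeatother

\subjclass[2020]{55P43}
\keywords{Topological Hochschild homology, Loday construction, cotangent complex}

\numberwithin{equation}{section}

\title[Iterated THH of $\Ff$ via the cotangent complex]{Iterated Topological Hochschild Homology of $\Ff$ via the cotangent complex}
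\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zha's computation of the ring $\pi_*(T^n\otimes\Ff)$, and extend it from odd primes to all primes. The cotangent complex of a Loday construction $X\otimes\Ff$ is a free module, and its universal derivation shows that certain monomials in $\pi_*(X\otimes\Ff)$ are linearly independent. When $T^n$ is built one cell at a time, this independence rules out both differentials and multiplicative extensions.
\end{abstract}

\maketitle

\section{Introduction}

Topological Hochschild homology takes $\Ee_\infty$-rings to $\Ee_\infty$-rings, so it can be applied repeatedly. Applying it $n$ times to $R$ produces the Loday construction $T^n\otimes R$ on the $n$-torus. This paper concerns the case $R=\Ff$. For $n=1$, the answer is B\"okstedt's theorem \cite{Bok}
\[\pi_*\THH(\Ff)\cong\Ff[\mu],\qquad |\mu|=2.\]
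The Loday constructions on spheres are also known. Put
\[B_1=\Ff[\mu],\qquad B_{m+1}=\Tor^{B_m}(\Ff,\Ff),\]
graded by total degree. Then $\pi_*(S^m\otimes\Ff)\cong B_m$ by Dundas--Lindenstrauss--Richter \cite{DLR18}, who attribute the first proof to Basterra and Mandell.

One may hope that each $m$-cell of $T^n$ contributes a tensor factor $B_m$ to $\pi_*(T^n\otimes\Ff)$. The analogous splitting fails for some other rings, as Dundas--Tenti showed \cite{DT18}. For $\Ff$, Veen \cite{Vee18} proved it in the ranges $n\leq p$, $p\geq5$ and $n\leq2$, $p=3$. Recently Zha \cite{Zha26} proved it for all $n$ and all odd $p$. That proof equips a bar spectral sequence with one comultiplication for each circle and with Connes' operator, and then analyzes leading monomials. We give a simpler proof, which also covers $p=2$.

\begin{thm}\label{thm:main}
Let $p$ be any prime, let $n\geq1$, and put $I_n=\{1,\dots,n\}$. As graded $\Ff$-algebras,
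\[\pi_*(T^n\otimes\Ff)\cong\bigotimes_{\varnothing\neq U\subseteq I_n}B_{|U|}.\]
\end{thm}

The key observation is that the cotangent complex of $\Ff$ over the sphere spectrum is free, simply because $\Ff$ is a field. It follows formally that the cotangent complex of $X\otimes\Ff$ is free for every space $X$. Thus $\pi_*(X\otimes\Ff)$ carries a derivation $\partial$ with values in a free module, and we can differentiate polynomial relations. This shows that suitable monomials with exponents less than $p$ are linearly independent over $\ker\partial$. When a cell of $T^n$ is attached, these monomials give a lower bound on dimensions which meets the upper bound from a spectral sequence. The same count identifies $\ker\partial$, and hence the $p$th powers. We use no comultiplications, and no operator has to be constructed on a spectral sequence.

Several ideas come from earlier work. Attaching the top cell and lifting classes by suspension are part of Veen's approach. From \cite[Lemmas 3.9 and 4.4, \S5]{Zha26} we take three ideas: a first differential must start in even degree; derivations can force a $p$th power into $\Ff[\mu_1^p,\dots,\mu_n^p]$; and a lift can then be corrected by a $p$th root. The derivations used there come from the circle actions. The relation between the cotangent complex and iterated suspension is due to Basterra--Mandell \cite{BM05}, and Barlasov \cite{Bar26} uses it to compute the cotangent complex of $\Ff$ from the $B_m$. Lemma \ref{lem:indep} is a graded form of the classical criterion for $p$-independence \cite[Theorem 26.5]{Mat86}. Our contribution is to apply this criterion to the free cotangent complex of $X\otimes\Ff$.

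No result of \cite{Zha26} is used. The only homotopy computation we assume is the one for spheres, which is assumed there too.

\subsection*{Organization}
Section \ref{sec2} collects what we need about spheres. Section \ref{sec3} sets up the spectral sequence of a pair and the derivation $\partial$. Sections \ref{sec4} and \ref{sec5} treat the differentials and the extensions for a single cell attachment, and Theorem \ref{thm:main} is deduced at the end.

\subsection*{Conventions}
Our reference for $\infty$-categories and $\Ee_\infty$-rings is \cite{HA}.
\begin{enumerate}
\item $\CAlg$ and $\Sp$ denote the $\infty$-categories of $\Ee_\infty$-rings and of spectra. An undecorated tensor product is over $\Ss$ for spectra and over $\Ff$ for vector spaces. Homology has coefficients in $\Ff$.
\item Algebras are connected graded-commutative $\Ff$-algebras, and their elements are taken to be homogeneous. We put $QA=A_{>0}/(A_{>0})^2$. \emph{Finite type} means finite dimensional in each degree.
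\item We put $h(x)=p$ if $|x|$ is even, $h(x)=2$ if $|x|$ is odd, and $\Tr(x)=\Ff[x]/(x^{h(x)})$.
\item A \emph{reduced monomial} in an ordered family $(x_\alpha)$ is a finite product $x^a=\prod_\alpha x_\alpha^{a_\alpha}$ with $0\leq a_\alpha<h(x_\alpha)$.
\end{enumerate}

\section{The Loday construction and $\pi_*(S^m\otimes\Ff)$}\label{sec2}

\begin{Def}
For a space $X$ and an $\Ee_\infty$-ring $R$, the \emph{Loday construction} $X\otimes R$ is the colimit in $\CAlg$ of the constant diagram $X\to\CAlg$ at $R$. We abbreviate
\[R_X=X\otimes\Ff,\qquad A(X)=\pi_*R_X.\]
\end{Def}

The functor $X\mapsto R_X$ preserves colimits. A base point makes $R_X$ an augmented $\Ff$-algebra, whose augmentation ideal we call $J_X$. For pointed connected $X$, the ring $R_X$ is connective with $\pi_0R_X=\Ff$, so $\pi_*J_X=A(X)_{>0}$. For a pointed CW pair $K\subseteq X$ we have
\begin{equation}\label{eq:quot}
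R_{X/K}\simeq R_X\otimes_{R_K}\Ff.
\end{equation}

\begin{thm}[{\cite[Remark 3.9]{DLR18}}]\label{thm:sphere}
For every prime $p$ and every $m\geq1$, the algebras $A(S^m)$ and $B_m$ are isomorphic.
\end{thm}

We recall Cartan's computations of $\Tor$; see \cite{Car55} or \cite[\S2]{BLPRZ15}. Write $[x]\in\Tor_1$ for the class of $x$ in the bar complex, and $\Gamma$ for a divided power algebra. Then $\Tor^{\Ff[\mu]}(\Ff,\Ff)=\Tr([\mu])$, and
\begin{equation}\label{eq:tor}
\Tor^{\Tr(x)}(\Ff,\Ff)=
\begin{cases}
\Gamma([x]), & h(x)=2,\\
\Tr([x])\otimes\Gamma(\varphi x), & h(x)>2,
\end{cases}
\end{equation}
where $|\varphi x|=p|x|+2$. Each divided power algebra here splits as $\Gamma(w)=\bigotimes_{i\geq0}\Tr(\gamma_{p^i}w)$. By induction and the K\"unneth formula, $B_m$ is of finite type and vanishes in degrees $1,\dots,m$. For $m\geq2$ it is a tensor product of algebras $\Tr(y)$.

Let $F$ be a functor from pointed spaces to spectra with $F(*)\simeq0$. The maps $y\mapsto t\wedge y$, parametrized by $t\in S^1$, induce a \emph{suspension map}
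\[\sigma\colon\Sigma F(Y)\longrightarrow F(S^1\wedge Y),\]
which is natural in $F$. Taking $F=J$ gives maps $\sigma\colon A(S^m)_j\to A(S^{m+1})_{j+1}$ for $j>0$.

\begin{lem}\label{lem:susp}
For $m\geq1$, suspension induces an injection $QA(S^m)\to QA(S^{m+1})$ of degree one, whose image contains every element of odd degree.
\end{lem}

\begin{proof}
The equivalence $R_{S^{m+1}}\simeq\Ff\otimes_{R_{S^m}}\Ff$ gives the multiplicative bar spectral sequence
\[\Tor^{A(S^m)}(\Ff,\Ff)\Longrightarrow A(S^{m+1}).\]
In it, $\sigma x$ is represented by $[x]\in\Tor_1=QA(S^m)$; compare \cite[Proposition 8.5]{Vee18}. Since $\Tor_0$ lies in degree zero, $\sigma$ kills decomposables. By Theorem \ref{thm:sphere}, both the $E^2$-page and the abutment are isomorphic to $B_{m+1}$. This algebra is of finite type, so the spectral sequence collapses.

By the computations above, the $E^2$-page has a minimal set of algebra generators consisting of the classes $[x]$, for $x$ in a basis of $QA(S^m)$, and further classes of even degree. Lift these to $A(S^{m+1})$, choosing $\sigma x$ as the lift of $[x]$. The lifts generate $A(S^{m+1})$. Their number in degree $j$ is $\dim(QB_{m+1})_j=\dim QA(S^{m+1})_j$, so they form a basis of $QA(S^{m+1})$. Both assertions follow.
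\end{proof}

Let $q_m\colon T^m\to S^m$ be the map collapsing the $(m-1)$-skeleton. We use the same letter for a map of spaces and for the map it induces on $A(-)$.

\begin{lem}\label{lem:odd}
Let $m\geq2$. If $q_{m-1}\colon A(T^{m-1})\to A(S^{m-1})$ is surjective, then the map $QA(T^m)\to QA(S^m)$ induced by $q_m$ is surjective in odd degrees.
\end{lem}

\begin{proof}
The maps $y\mapsto(t,y)$ from $T^{m-1}$ to $T^m$, parametrized by $t\in S^1$, induce a map $\Sigma^\infty_+S^1\otimes R_{T^{m-1}}\to R_{T^m}$. Restricting to the summand $\Sigma R_{T^{m-1}}$ gives $s\colon A(T^{m-1})_j\to A(T^m)_{j+1}$. Since $q_m(t,y)=t\wedge q_{m-1}(y)$, we have $q_ms=\sigma q_{m-1}$ for $j>0$. So the image of $q_m$ contains the image of $\sigma$, and Lemma \ref{lem:susp} applies.
\end{proof}

\section{The spectral sequence and the universal derivation}\label{sec3}

\subsection{The spectral sequence of a pair}
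We use the following analogue of the Serre spectral sequence; see \cite[Lemma 3.1]{Gre16}.

\begin{prop}\label{prop:ss}
Let $i\colon K\to X$ be an inclusion of pointed connected CW complexes, with quotient map $q\colon X\to X/K$. There is a multiplicative first-quadrant spectral sequence
\[E^2_{s,t}=A(X/K)_s\otimes A(K)_t\Longrightarrow A(X)_{s+t},\qquad d^r\colon E^r_{s,t}\to E^r_{s-r,t+r-1},\]
whose edge maps are $i$ and $q$.
\end{prop}

\begin{proof}
Give $R_X$ the multiplicative filtration $R_X\otimes_{R_K}\tau_{\geq t}R_K$. Its $t$th stage is $t$-connective, which ensures convergence. The ring $R_K$ acts on its $t$th Postnikov layer through $\pi_0R_K=\Ff$. Hence, by \eqref{eq:quot}, the $t$th graded piece is $R_{X/K}\otimes_{\Ff}\Sigma^tA(K)_t$. The projection to the zeroth graded piece is $q$, and the filtered map $\tau_{\geq t}R_K\to R_X\otimes_{R_K}\tau_{\geq t}R_K$ identifies the other edge map with $i$.
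\end{proof}

\subsection{The cotangent complex}
Write $L_R$ for the cotangent complex of an $\Ee_\infty$-ring $R$ over $\Ss$. For an $\Ee_\infty$-$\Ff$-algebra $R$, the relative cotangent complex $L_{R/\Ff}$ is the cofiber of $R\otimes_{\Ff}L_{\Ff}\to L_R$. Let $\Mod$ be the $\infty$-category of pairs $(R,M)$, where $R\in\CAlg$ and $M$ is an $R$-module. We need two general facts.

\begin{enumerate}
\item[(C1)] The functor $\CAlg\to\Mod$, $R\mapsto(R,L_R)$, is left adjoint to the trivial square-zero extension functor $(R,M)\mapsto R\oplus M$ \cite[\S\S7.3.2 and 7.3.4]{HA}. The unit $R\to R\oplus L_R$ is a ring map, so its second component, the \emph{universal derivation}, induces a derivation $\pi_*R\to\pi_*L_R$.

\item[(C2)] Let $R$ be an augmented $\Ee_\infty$-$\Ff$-algebra whose augmentation ideal $J$ is $c$-connective, with $c\geq1$. Then the map $J\to\Ff\otimes_RL_{R/\Ff}$ given by the universal derivation is an isomorphism on $\pi_j$ for $j<2c$. Indeed, \cite[Theorem 7.4.3.1]{HA} applied to $\Ff\to R$ says that $R\otimes_{\Ff}J\to L_{R/\Ff}$ has $2c$-connective fiber, and this persists after base change along $R\to\Ff$.
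\end{enumerate}

Every $\Ff$-module is a sum of shifts of $\Ff$. We may therefore fix, once and for all, a wedge of spheres $W$ and an equivalence of $\Ff$-modules $L_{\Ff}\simeq\Ff\otimes W$.

\begin{prop}\label{prop:free}
There is an equivalence of $R_X$-modules, natural in the pointed space $X$,
\[L_{R_X/\Ff}\simeq R_X\otimes\Sigma^\infty X\otimes W.\]
\end{prop}

\begin{proof}
The functor $R\mapsto(R,L_R)$ preserves colimits by (C1). So does the functor
\[\CAlg\times\Sp\longrightarrow\Mod,\qquad (R,E)\longmapsto(R,R\otimes E),\]
because it is left adjoint to the forgetful functor. These two functors send $\Ff$ and $(\Ff,W)$, respectively, to the same object of $\Mod$. Computing the colimit of the constant $X$-shaped diagram at this object in both ways gives
\[(R_X,L_{R_X})\simeq(R_X,\,R_X\otimes\Sigma^\infty_+X\otimes W),\]
naturally in $X$. By naturality, the map $R_X\otimes_{\Ff}L_{\Ff}\to L_{R_X}$ corresponds to the inclusion of the base point in $X$. Now take its cofiber.
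\end{proof}

\begin{notation}
For a pointed connected space $X$, put $V(X)=\widetilde H_*(X)\otimes H_*(W)$. By Proposition \ref{prop:free}, the universal derivation gives a natural derivation of degree zero
\[\partial\colon A(X)\longrightarrow\pi_*L_{R_X/\Ff}=A(X)\otimes V(X).\]
Its kernel $Z(X)$ is a subalgebra containing all $p$th powers. Let $\lambda\colon A(X)\to V(X)$ be the component of $\partial$ in $A(X)_0\otimes V(X)$. It is natural in $X$, and it kills decomposables by the Leibniz rule.
\end{notation}

\begin{prop}\label{prop:detect}
For $m\geq1$, the map $\lambda\colon QA(S^m)\to V(S^m)$ is injective.
\end{prop}

\begin{proof}
In positive degrees, $\lambda$ is induced by the natural map of spectra
\[J_X\longrightarrow\Ff\otimes_{R_X}L_{R_X/\Ff}\simeq\Ff\otimes\Sigma^\infty X\otimes W.\]
Both sides vanish when $X$ is a point, so $\lambda$ commutes with $\sigma$. Let $x\in A(S^m)_j$ have nonzero image in $QA(S^m)$. By Lemma \ref{lem:susp}, the class $\sigma^rx\in A(S^{m+r})_{j+r}$ is nonzero for all $r$. The spectrum $J_{S^{m+r}}$ is $(m+r+1)$-connective, and $j+r<2(m+r+1)$ for large $r$. For such $r$, (C2) gives $\sigma^r\lambda(x)=\lambda(\sigma^rx)\neq0$. Hence $\lambda(x)\neq0$.
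\end{proof}

\subsection{Independence of reduced monomials}

\begin{lem}\label{lem:indep}
Let $(x_\alpha)$ be a family in $A(X)_{>0}$ such that the $\lambda(x_\alpha)$ are linearly independent over $\Ff$. Then the reduced monomials in the $x_\alpha$ are linearly independent over $Z(X)$.
\end{lem}

\begin{proof}
First, the $\partial x_\alpha$ are linearly independent over $A(X)$. To see this, consider a finite sum $\sum c_\alpha\partial x_\alpha$ with some $c_\alpha\neq0$, and let $t$ be the least degree of a nonzero $c_\alpha$. The component of the sum in $A(X)_t\otimes V(X)$ is $\sum_{|c_\alpha|=t}c_\alpha\otimes\lambda(x_\alpha)$, which is nonzero.

Now suppose that $\sum_az_ax^a=0$ is a nontrivial relation among reduced monomials, with $z_a\in Z(X)$. Choose it so that its length, the maximum of $\sum_\alpha a_\alpha$ over all $a$ with $z_a\neq0$, is as small as possible. The length is positive, so there is an index $\alpha$ with $a_\alpha>0$ for some $a$ having $z_a\neq0$. Apply $\partial$ to the relation. By the first paragraph, the coefficient of $\partial x_\alpha$ vanishes:
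\[\sum_{a\,:\,a_\alpha>0}\pm\, a_\alpha z_a\,x^{a-1_\alpha}=0,\]
where $a-1_\alpha$ is obtained from $a$ by lowering $a_\alpha$ by one. Since $0<a_\alpha<p$, this is a nontrivial relation of smaller length, a contradiction.
\end{proof}

\section{Collapse of the spectral sequence}\label{sec4}

The following property will be carried through the induction over cells.

\begin{Def}
A pointed connected CW complex $K$ is \emph{good} if $\lambda$ is injective on $QA(K)$, and $A(K)$ is of finite type and is the tensor product of a polynomial algebra $P=\Ff[\mu_1,\dots,\mu_n]$, where $|\mu_j|=2$, with algebras of the form $\Tr(x)$.
\end{Def}

From here through Proposition \ref{prop:ext}, we fix a CW complex $X=K\cup e^m$ with $m\geq2$. We write $i\colon K\to X$ for the inclusion and $q\colon X\to S^m$ for the quotient map, and assume:
\begin{enumerate}
\item[(H1)] $K$ is good;
\item[(H2)] $\widetilde H_*(K)\to\widetilde H_*(X)$ is injective;
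\item[(H3)] $QA(X)\to QA(S^m)$ is surjective in odd degrees.
\end{enumerate}
Let $(x_\alpha)$ list all the generators in the given decomposition of $A(K)$, including the $\mu_j$. Using Theorem \ref{thm:sphere}, write $A(S^m)=\bigotimes_\beta\Tr(y_\beta)$. Put
\[P^p=\Ff[\mu_1^p,\dots,\mu_n^p].\]
This algebra is concentrated in even degrees. Each of its homogeneous elements is the $p$th power of a homogeneous element of $P$, so $i(P^p)\subseteq Z(X)$. The $E^2$-page $A(S^m)\otimes A(K)$ of Proposition \ref{prop:ss} has the $\Ff$-basis
\begin{equation}\label{eq:basis}
z\,x^ay^b,\qquad z\text{ a monomial in the }\mu_j^p,\quad x^a\text{ and }y^b\text{ reduced monomials}.
\end{equation}
A \emph{lift} of $y_\beta$ is an element $\widetilde y_\beta\in A(X)$ with $q(\widetilde y_\beta)=y_\beta$.

\begin{lem}\label{lem:lifts}
Suppose that lifts $\widetilde y_\beta$ are given for some set of indices $\beta$. Then the elements $\lambda(ix_\alpha)$ and $\lambda(\widetilde y_\beta)$ of $V(X)$ are linearly independent. Consequently, the reduced monomials $i(x^a)\widetilde y^{\,b}$ are linearly independent over $Z(X)$.
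\end{lem}

\begin{proof}
Consider the maps $V(K)\to V(X)\to V(S^m)$. Their composite is zero, and the first is injective by (H2). The $\lambda(x_\alpha)$ are independent in $V(K)$ by (H1), and the $\lambda(y_\beta)$ are independent in $V(S^m)$ by Proposition \ref{prop:detect}. The first assertion now follows from the naturality of $\lambda$, and the second from Lemma \ref{lem:indep}.
\end{proof}

\begin{thm}\label{thm:collapse}
The map $q\colon A(X)\to A(S^m)$ is surjective. The spectral sequence of Proposition \ref{prop:ss} collapses at $E^2$, and $i\colon A(K)\to A(X)$ is injective.
\end{thm}

\begin{proof}
Suppose that $q$ is not surjective, and let $e$ be the least degree in which it fails to be so. Its image is a subalgebra, so it contains all decomposables of degree $e$. By (H3), $e$ is therefore even.

For $s<e$, all classes in $E^2_{s,0}$ are permanent cycles. By multiplicativity, so are all classes in $E^2_{s,t}$. Thus no nonzero differential leaves total degree at most $e-1$, and none enters total degree at most $e-2$. In particular, $i$ is injective in degrees at most $e-2$. Since $P^p$ vanishes in the odd degree $e-1$, the restriction of $i$ to $P^p$ is injective in degrees at most $e-1$.

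Choose lifts of all $y_\beta$ of degree less than $e$. For each basis element \eqref{eq:basis} of total degree $e-1$, form the product $i(z)i(x^a)\widetilde y^{\,b}\in A(X)_{e-1}$. These products are linearly independent over $\Ff$. Indeed, a linear relation among them can be written as
\[\sum_{a,b}i(z_{a,b})\,i(x^a)\widetilde y^{\,b}=0,\qquad z_{a,b}\in P^p,\quad |z_{a,b}|\leq e-1.\]
Lemma \ref{lem:lifts} gives $i(z_{a,b})=0$, and then $z_{a,b}=0$ by the previous paragraph. Therefore
\[\dim A(X)_{e-1}\geq\sum_{s+t=e-1}\dim E^2_{s,t}.\]
The right-hand side is finite, so no nonzero differential enters total degree $e-1$. Hence all of $E^2_{e,0}$ survives, and $q$ is surjective in degree $e$. This is a contradiction.

Thus $q$ is surjective. Both edges of the $E^2$-page now consist of permanent cycles, and they generate it as an algebra. So all differentials vanish, and the edge map $i$ is injective.
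\end{proof}

\section{The ring structure}\label{sec5}

We keep the hypotheses and notation of Section \ref{sec4}. By Theorem \ref{thm:collapse}, we may regard $A(K)$ as a subalgebra of $A(X)$, and every $y_\beta$ has a lift.

\begin{lem}\label{lem:const}
For any choice of lifts of all the $y_\beta$, the reduced monomials $x^a\widetilde y^{\,b}$ form a basis of $A(X)$ over $P^p$. Moreover, $Z(X)=P^p$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lifts}, these monomials are independent over $Z(X)$, and hence over its subalgebra $P^p$. By \eqref{eq:basis} and the collapse, their $P^p$-span has the same finite dimension as $A(X)$ in each degree. So they form a basis.

Given $u\in Z(X)$, write $u\cdot1=\sum z_{a,b}\,x^a\widetilde y^{\,b}$ with $z_{a,b}\in P^p$. This is a relation over $Z(X)$, so comparing coefficients of the monomial $1$ gives $u=z_{0,0}\in P^p$.
\end{proof}

\begin{prop}\label{prop:ext}
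There is an isomorphism of algebras $A(X)\cong A(K)\otimes B_m$, and $X$ is good.
\end{prop}

\begin{proof}
We first choose lifts satisfying $\widetilde y_\beta^{\,h(y_\beta)}=0$. If $p$ and $|y_\beta|$ are both odd, any lift will do, by graded commutativity. Otherwise $h(y_\beta)=p$. Take any lift $v$. Then $v^p\in Z(X)=P^p$, so $v^p=f^p$ for some $f\in P$ of the same degree as $v$. Since $q$ kills $A(K)_{>0}$, the element $\widetilde y_\beta=v-f$ is again a lift, and $\widetilde y_\beta^{\,p}=v^p-f^p=0$.

These lifts define a map of algebras
\[A(K)\otimes\bigotimes_\beta\Tr(y_\beta)\longrightarrow A(X).\]
By Lemma \ref{lem:const}, it takes a $P^p$-basis to a $P^p$-basis, so it is an isomorphism. Finally, the $x_\alpha$ and $\widetilde y_\beta$ form a basis of $QA(X)$, so $\lambda$ is injective on $QA(X)$ by Lemma \ref{lem:lifts}. Hence $X$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
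We prove by induction on $n$ that the theorem holds and that $q_n\colon A(T^n)\to A(S^n)$ is surjective. For $n=1$, the first statement is B\"okstedt's theorem and the second is trivial. Let $n\geq2$.

Give $T^n$ its product cell structure. It has one cell $e_U$ of dimension $|U|$ for each $U\subseteq I_n$, and the closure of $e_U$ is the coordinate subtorus $T^U$. The $1$-skeleton $K_1$ is a wedge of $n$ circles, so
\[A(K_1)=\Ff[\mu_1,\dots,\mu_n]=B_1^{\otimes n},\qquad V(K_1)=V(S^1)^{\oplus n}.\]
By naturality and Proposition \ref{prop:detect}, $\lambda(\mu_j)$ is a nonzero element of the $j$th summand. So $K_1$ is good.

Attach the remaining cells one at a time, in order of nondecreasing dimension. Consider a step $X=K\cup e_U$ with $K$ good, and put $m=|U|$, so that $2\leq m\leq n$. Hypothesis (H2) holds because the cellular chain complex of $T^n$ has zero differential. For (H3), note that $T^U\subseteq X$ and that the composite $T^U\to X\to X/K=S^m$ is $q_m$. The map $q_{m-1}$ is surjective on $A(-)$ by the inductive hypothesis, so Lemma \ref{lem:odd} gives (H3). By Proposition \ref{prop:ext}, $X$ is good and
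\[A(X)\cong A(K)\otimes B_{|U|}.\]
After all cells are attached, we obtain $A(T^n)\cong\bigotimes_{\varnothing\neq U\subseteq I_n}B_{|U|}$. Theorem \ref{thm:collapse}, applied to the last cell, shows that $q_n$ is surjective. This completes the induction.
\end{proof}

\subsection*{Statement on AI use}
The argument and the text of this paper were produced by an AI system.

\end{document}
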